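\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,titlesec,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\addperiod}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection.}{0.3em}{\addperiod}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{crit}{Casimir criterion}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\calC}{\mathcal C}
\newcommand{\calI}{\mathcal I}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Froz}{\mathrm{Froz}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pist}{\pi_{\mathrm{st}}}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf 1}
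\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Integrable systems from cluster structures via Casimir functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Yanpeng Li, Yu Li and Jiang-Hua Lu obtained polynomial integrable systems from the lowest degree terms of cluster variables at a zero of a compatible Poisson structure. Their construction rests on a condition, Property $\calI$, on the degree of a log-volume form. They established it for Schubert cells, for a semi-simple Poisson Lie group and its Borel subgroup, and for the dual Poisson Lie group of the general linear group.

We give a short proof of these theorems in which no log-volume form is computed. We show that Property $\calI$ holds whenever a full set of Casimir monomials has algebraically independent lowest degree terms. For the dual of the general linear group, this amounts to the independence of the coefficients of the characteristic polynomial. The criterion also shows that a compatible cluster structure has Property $\calI$ at every zero of the Poisson structure, provided that its frozen variables supply a full set of Casimir monomials.
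\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}
Let $(P,\pi)$ be a connected complex Poisson manifold of dimension $n$, and let $p_0$ be a zero of $\pi$. The linear part $\pi_0$ of $\pi$ at $p_0$ is a Poisson structure on $T_{p_0}P$. Write $\rk$ for the generic rank. A \emph{polynomial integrable system} on $(T_{p_0}P,\pi_0)$ consists of $n-\frac12\rk(\pi_0)$ algebraically independent polynomials that Poisson commute. Such systems always exist \cite{Sa}, and Li, Li and Lu \cite{LLL} found that cluster theory supplies explicit ones.

A \emph{log-canonical system} is a set $\Phi=\{\vphi_1,\dots,\vphi_n\}$ of holomorphic functions, on $P$ or on a connected neighborhood of $p_0$, such that $\{\vphi_i,\vphi_j\}\in\CC\vphi_i\vphi_j$ for all $i,j$ and such that the \emph{log-volume form}
\[
\mu_\Phi=d\log\vphi_1\wedge\cdots\wedge d\log\vphi_n
\]
is non-zero. Every non-zero meromorphic tensor field $\tau$ has a lowest degree term $\tau^\low$ at $p_0$, whose degree we denote by $\deg\tau$ (see \S\ref{ss:low}). Following \cite{LLL}, we say that $\Phi$ has \emph{Property $\calI$ at $p_0$} if
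\[
\deg\mu_\Phi=\tfrac12\rk(\pi_0).
\]
The main results of \cite{LLL} are Theorems \ref{A}--\ref{D} below. The first three are formal. The substantial work in \cite{LLL} goes into Theorem \ref{D}, which is proved there by computing $\mu_\Phi$ and $\rk(\pi_0)$ separately and comparing them. We prove all four theorems, and we replace that comparison by a single identity.

\subsection{The general theory}\label{ss:general}
The following theorem explains the role of Property $\calI$.

\begin{main}[\cite{LLL}]\label{A}
Every log-canonical system $\Phi$ satisfies $\deg\mu_\Phi\ge\frac12\rk(\pi_0)$. If equality holds, then $\Phi^\low=\{\vphi_1^\low,\dots,\vphi_n^\low\}$ contains a polynomial integrable system on $(T_{p_0}P,\pi_0)$.
\end{main}

Suppose next that $P$ is a smooth rational quasi-affine variety and that $\calC$ is a cluster or generalized cluster structure in $\CC(P)$. Its extended clusters are free generating sets of $\CC(P)$, and they share a subset $\Froz$ of frozen variables. A mutation replaces one non-frozen member $\vphi_j$ by $\vphi_j'$, where $\vphi_j\vphi_j'$ is a sum of monomials in the other members. One calls $\calC$ \emph{regular} if its extended clusters lie in $\CC[P]$, and \emph{compatible} if they are log-canonical.

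By a \emph{modification} we mean what \cite{LLL} calls a regular $\pi$-compatible frozen variable modification. This is an algebraically independent set $\overline{\Froz}\subset\CC(\Froz)\cap\CC[P]$ of cardinality $|\Froz|$, each member of which is a rational Casimir function times a monomial in $\Froz$. For an extended cluster $\Phi$, put $\overline\Phi=(\Phi\setminus\Froz)\sqcup\overline{\Froz}$.

\begin{main}[\cite{LLL}]\label{B}
Let $\calC$ be regular and compatible, and fix a modification. Then every $\overline\Phi$ is a log-canonical system, and $\mu_{\overline\Phi}$ is independent of $\Phi$ up to sign. Hence, if one $\overline\Phi$ has Property $\calI$ at $p_0$, then all of them do, and every $\overline\Phi^{\,\low}$ contains a polynomial integrable system.
\end{main}

When this happens for some modification, $\calC$ is said to have \emph{Property $\calI$ at $p_0$}.

Now let a torus $\TT$ act on $(P,\pi)$ by Poisson automorphisms, with generating vector fields $\sigma(x)$. Assume that there is an open dense \emph{$\TT$-leaf}, that is, an open dense union of the $\TT$-translates of one symplectic leaf. With $2k=\rk(\pi)$, one can then choose $x_1,\dots,x_{n-2k}$ such that the \emph{$\TT$-Pfaffian}
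\[
\Pf_\TT(\pi)=\wedge^k\pi\wedge\sigma(x_1)\wedge\cdots\wedge\sigma(x_{n-2k})
\]
is non-zero.

\begin{main}[\cite{LLL}]\label{C}
In this setting, let $\Phi$ be a log-canonical system of $\TT$-weight vectors. Then $\deg\mu_\Phi=-\deg\Pf_\TT(\pi)$ at every point of $P$. At a $\TT$-fixed zero $p_0$ of $\pi$, both sides equal $\frac12\rk(\pi_0)$, so $\Phi$ has Property $\calI$ at $p_0$.
\end{main}

Our new ingredient is the following test. It involves neither $\mu_\Phi$ nor $\pi_0$.

\begin{crit}
Let $\Phi$ be a log-canonical system, and let $s\ge n-\rk(\pi)$. Suppose that $s$ Laurent monomials in $\Phi$ are Casimir functions of $\pi$ and have algebraically independent lowest degree terms at $p_0$. Then $\Phi$ has Property $\calI$ at $p_0$.
\end{crit}

\subsection{Examples from Lie theory}
Let $G$ be a connected, simply connected, complex semi-simple Lie group with its standard Poisson structure $\pist$. Let $B$ be a Borel subgroup, $W$ the Weyl group and $w_0$ its longest element. The cluster structures in the next theorem are recalled in \S\ref{s:Schubert}--\S\ref{s:dual}.

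\begin{main}[\cite{LLL}]\label{D}
The following hold.
\begin{enumerate}
\item[1)] For every $w\in W$, the standard cluster structure on $BwB/B$ has Property $\calI$ at $wB$, with no modification.
\item[2)] The Berenstein--Fomin--Zelevinsky cluster structures in $\CC(G)$ and $\CC(B)$ are regular and have Property $\calI$ at the identity. No modification is needed if $w_0=-1$.
\item[3)] The Gekhtman--Shapiro--Vainshtein generalized cluster structure on pairs of opposite invertible triangular $m\times m$ matrices has Property $\calI$ at the identity. Each of its modified extended clusters, with $m$ Casimirs omitted, restricts to a log-canonical system on $\GL(m,\CC)^*$ with Property $\calI$ at the identity.
\end{enumerate}
\end{main}

We prove this for the same modifications as in \cite{LLL}. The criterion also shows that the existence of such modifications is a general phenomenon. The next theorem is not needed for Theorems \ref{A}--\ref{D}.

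\begin{main}\label{E}
Let $\calC$ be regular and compatible. Suppose that $\pi$ has $n-\rk(\pi)$ algebraically independent Casimir functions that are Laurent monomials in $\Froz$. Then $\calC$ has Property $\calI$ at every zero of $\pi$.
\end{main}

\subsection{Relation to earlier work}
The definitions, the modifications, and the Casimir functions used below are taken from \cite{LLL}. Our proofs of Theorems \ref{A}--\ref{C} and of Theorem \ref{D} 1) are condensed forms of the arguments there. The new proofs are those of Theorem \ref{D} 2) and 3).

For 2), the proof in \cite{LLL} computes log-volume forms in Bott--Samelson coordinates and finds the indices of three Lie algebras by means of Kostant's cascade of roots. For 3), it evaluates the Jacobian of the staircase minors through a sequence of birational coordinate changes and a nilpotency theorem for blocks of an inverse matrix \cite[\S7.3, \S7.6]{LLL}. None of this is needed here. The substantial outside inputs that we use are the construction and compatibility of the cluster structures and the description of the symplectic leaves, all of which \cite{LLL} also uses. We do not revisit the further results of \cite{LLL} on explicit choices of integrable subsets, Hamiltonian flows and indices.

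The identity \eqref{eq:key} behind our criterion is a logarithmic version of the \emph{Kostant equality}, which relates the top power of a Poisson tensor to the differentials of its Casimirs; see \cite{OR,PPY} and \cite[\S2]{Ya}. Yakimova \cite[\S3]{Ya} compares degrees in that equality along a contraction that preserves the index, in order to decide whether the leading terms of the Casimirs are independent. We use the comparison in the opposite direction, and we allow the rank to drop. The proof of Theorem \ref{E} adapts the descent in Ziglin's lemma on lowest degree terms of first integrals \cite{Zi}.

\section{Integrable systems on linearizations}

\subsection{Lowest degree terms}\label{ss:low}
Take coordinates $z=(z_1,\dots,z_n)$ centered at $p_0$, and let $h_t(z)=tz$. For a non-zero meromorphic function, form or multi-vector field $\tau$, define $\deg\tau\in\ZZ$ and $\tau^\low\ne0$ by the expansion
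\[
h_t^*\tau=t^{\deg\tau}\bigl(\tau^\low+O(t)\bigr),
\]
whose coefficients are rational in $z$. As a tensor field on $T_{p_0}P$, the term $\tau^\low$ does not depend on the coordinates. Degrees add under multiplication by functions. They also add under contraction of a multi-vector field with a non-zero $n$-form, because this contraction is injective. From the definitions,
\begin{equation}\label{eq:expand}
h_t^*(d\log\vphi)=d\log\vphi^\low+O(t),\qquad h_t^*\pi=t^{-1}\pi_0+O(1).
\end{equation}
Put $k_0=\frac12\rk(\pi_0)$. In the expansion of $\wedge^k(t^{-1}\pi_0+O(1))$, a non-zero term has at most $k_0$ factors $\pi_0$. Therefore
\begin{equation}\label{eq:power}
\deg(\wedge^k\pi)\ge-k_0\qquad\text{whenever }\wedge^k\pi\ne0.
\end{equation}
Also $\wedge^{k_0}\pi\neq0$, since its expansion begins with $t^{-k_0}\wedge^{k_0}\pi_0$. Thus $\rk(\pi)\ge\rk(\pi_0)$.

\subsection{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}
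For a log-canonical system $\Phi$, write $\alpha_i=d\log\vphi_i$ and $\alpha_i^0=d\log\vphi_i^\low$. The functions $\pi(\alpha_i,\alpha_j)$ are constant.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\rho$ be the dimension of the $\CC(z)$-span of the $\alpha_i^0$. By the Jacobian criterion, $\rho$ is the largest size of an algebraically independent subset of $\Phi^\low$. By \eqref{eq:expand}, the coefficient of $t^{-1}$ in the constant $h_t^*(\pi(\alpha_i,\alpha_j))$ is $\pi_0(\alpha_i^0,\alpha_j^0)$, which therefore vanishes. So $\Phi^\low$ is Poisson commutative, and the span is isotropic for a skew form of rank $2k_0$. This gives $\rho\le n-k_0$. In the expansion of $h_t^*\mu_\Phi=\bigwedge_i(\alpha_i^0+O(t))$, a non-zero term has at most $\rho$ factors $\alpha_i^0$. Hence
\[
k_0\le n-\rho\le\deg\mu_\Phi ,
\]
and $\deg\mu_\Phi=k_0$ forces $\rho=n-k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
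The set $\overline{\Froz}$ is a transcendence basis of $\CC(\Froz)$, so its differentials have the same $\CC(P)$-span as those of $\Froz$. Thus $\mu_{\overline\Phi}\ne0$. Casimir factors do not change brackets of logarithms, so $\overline\Phi$ is log-canonical. For a mutation at $\vphi_j$, the form $d\log\vphi_j+d\log\vphi_j'$ lies in the span of the differentials of $\overline\Phi\setminus\{\vphi_j\}$. Hence the mutation multiplies $\mu_{\overline\Phi}$ by $-1$. The last assertion follows from Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The pairings $\alpha_i(\sigma(x))$ are constant too. So $\langle\Pf_\TT(\pi),\mu_\Phi\rangle$ is a non-zero constant, and the two degrees add up to $0$. If $p_0$ is fixed, then $h_t^*\sigma(x)=O(1)$, and \eqref{eq:power} gives $\deg\Pf_\TT(\pi)\ge-k_0$. Thus $\deg\mu_\Phi\le k_0$, with equality by Theorem \ref{A}.
\end{proof}

\subsection{Proof of the Casimir criterion}
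Let $q_1,\dots,q_s$ be the given monomials, and let $2k=\rk(\pi)$. The $\alpha_i$ form a coframe on a dense open set. So $\pi$ defines a $\CC$-valued skew form of rank $2k$ on the $n$-dimensional space $V=\sum_i\CC\alpha_i$. The forms $\gamma_j=d\log q_j\in V$ lie in its kernel. By \eqref{eq:expand} and the independence of the $q_j^\low$,
\[
\gamma_1\wedge\cdots\wedge\gamma_s\ne0\qquad\text{and}\qquad\deg(\gamma_1\wedge\cdots\wedge\gamma_s)=0 .
\]
Since $s\ge n-2k$, the $\gamma_j$ are a basis of the kernel. Extend them to a basis of $V$ by a Darboux basis of a complement. The wedge product of the whole basis is a non-zero constant multiple of $\mu_\Phi$. Contracting with $\wedge^k\pi$ removes the Darboux vectors, so
\begin{equation}\label{eq:key}
\iota_{\wedge^k\pi}\,\mu_\Phi=C\,\gamma_1\wedge\cdots\wedge\gamma_s,\qquad C\in\CC^\times .
\end{equation}
Taking degrees and using \eqref{eq:power}, we get $\deg\mu_\Phi=-\deg(\wedge^k\pi)\le k_0$. Equality holds by Theorem \ref{A}. \qed

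\section{Schubert cells}\label{s:Schubert}

Let $B_-$ be a Borel subgroup opposite to $B$, and let $T=B\cap B_-$. The structure $\pist$ descends to $G/B$. By \cite{GY09}, its $T$-leaves there are the non-empty intersections $(BwB/B)\cap(B_-vB/B)$. So each cell $BwB/B$ is a Poisson submanifold with an open dense $T$-leaf, given by $v=e$. The case $v=w$ shows that the $T$-fixed point $wB$ is a zero of the Poisson structure.

The coordinate ring of the cell is a symmetric Poisson CGL extension \cite{EL}. The \emph{standard cluster structure} is the one attached to it by \cite[Theorem 11.1]{GY23}. By that theorem, its extended clusters are log-canonical and consist of regular $T$-weight vectors. Theorem \ref{C} now gives Theorem \ref{D} 1).

\section{The Poisson Lie groups $G$ and $B$}\label{s:GB}

\subsection{Notation and known facts}
Let $N$ and $N_-$ be the unipotent radicals of $B$ and $B_-$, and let $\n,\n_-,\ft$ be the Lie algebras of $N,N_-,T$. Let $\omega_1,\dots,\omega_r$ be the fundamental weights, and define $i^*$ by $\omega_{i^*}=-w_0\omega_i$. Write $\{1,\dots,r\}=I_0\sqcup I_1\sqcup I_2$, where $I_0$ is the fixed set of $i\mapsto i^*$ and $I_2=I_1^*$.

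Let $p_i\in\CC[G]$ be given by $p_i(n_-tn_+)=t^{\omega_i}$ on $N_-TN$. The \emph{generalized minors} \cite{FZ99} are the functions $a\mapsto p_i(\overline u^{\,-1}a\overline v)$, where $\overline u,\overline v$ are the standard representatives of $u,v\in W$. Put
\[
f_i(a)=p_i(a\overline{w_0}),\qquad g_i(a)=p_i(\overline{w_0}^{\,-1}a).
\]
Then $f_i$ is invariant under $N_-\times N_-$, and $g_i$ is invariant under $N\times N$. For $t,t'\in T$,
\begin{equation}\label{eq:weights}
f_i(t'at)=(t')^{\omega_i}\,t^{-\omega_{i^*}}f_i(a),\qquad g_i(t'at)=(t')^{-\omega_{i^*}}\,t^{\omega_i}g_i(a).
\end{equation}
Moreover $g_i(a)=f_i(a^\top)$, where $\top$ is the transpose anti-automorphism, which fixes $T$ and exchanges $N$ and $N_-$ \cite[(2.25)]{FZ99}.

We have $\pist=\mathbf r^L-\mathbf r^R$, where $L$ and $R$ denote left- and right-invariant fields. Here $\mathbf r\in\mathbf r_0+\n_-\otimes\n$ is the standard $r$-matrix, and $\mathbf r_0\in S^2\ft$ is dual to an invariant form, which we use to identify $\ft^*$ with $\ft$. The subgroup $B$ is a Poisson submanifold. We use the following facts.
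\begin{enumerate}
\item[(a)] The Berenstein--Fomin--Zelevinsky cluster structures in $\CC(G)$ and $\CC(B)$ have frozen variables $\{f_i,g_i\}$ and $\{p_i,f_i\}$, respectively. Each has an initial extended cluster of generalized minors, and for $B$ these minors are left $N_-$-invariant. All cluster variables are regular on the open double Bruhat cell, which is the set where no frozen variable vanishes \cite[Theorem 2.10]{BFZ}.
\item[(b)] Both cluster structures are compatible with $\pist$ \cite[Theorem 4.18]{GSV10}.
\item[(c)] The symplectic leaves in $BuB\cap B_-vB_-$ have codimension $\dim\ker\bigl((u-v)|_{\ft}\bigr)$ in that cell \cite[Theorem 2.3 and Proposition 2.4]{KZ}. Taking $(u,v)=(w_0,w_0)$ and $(e,w_0)$, the corank of $\pist$ is $r$ on $G$ and $|I_2|$ on $B$.
\end{enumerate}

The next lemma is known; see \cite{QY} for $G$ and \cite{LLL} for $B$. We give a proof that covers both cases.

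\begin{lem}
The two cluster structures are regular on $G$ and on $B$, respectively.
\end{lem}

\begin{proof}
By the Laurent phenomenon \cite[Proposition 11.2]{FZ03}, a cluster variable is a polynomial in the initial extended cluster divided by a monomial in its non-frozen members. Together with (a), this shows that along any polar divisor a frozen and a non-frozen initial minor both vanish. In the case of $B$, left $N_-$-invariance then gives a hypersurface of $G$ on which both minors vanish.

The zero set of $p_i$ is the irreducible hypersurface $\overline{B_-s_iB}$, so every generalized minor has an irreducible zero set in $G$. Our two minors therefore have the same zero set. Since $\CC[G]^\times=\CC^\times$, suitable positive powers of them are proportional. This contradicts their algebraic independence. So there are no poles.
\end{proof}

\subsection{Casimir functions}
Put
\[
\kappa_i=\frac{f_{i^*}}{g_i},\qquad \vartheta_i=\frac{f_ig_i}{f_{i^*}g_{i^*}}=\frac{\kappa_{i^*}}{\kappa_i},\qquad \theta_i=\frac{p_if_i}{p_{i^*}f_{i^*}}\Big|_B .
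\]

\begin{lem}\label{lem:cas}
The functions $\kappa_i$ and $\vartheta_i$ are Casimirs on $G$, and the $\theta_i$ are Casimirs on $B$.
\end{lem}

\begin{proof}
Only $\mathbf r_0$ contributes to $\{\vphi,\psi\}$ if $\vphi$ is $N_-\times N_-$-invariant or if $\psi$ is $N\times N$-invariant. So \eqref{eq:weights} gives
\[
\{\log f_i,\cdot\}=-\omega_{i^*}^L-\omega_i^R,\qquad \{\log g_i,\cdot\}=-\{\cdot,\log g_i\}=-\omega_i^L-\omega_{i^*}^R .
\]
Hence $\kappa_i$ is a Casimir, and so is $\vartheta_i$. On $B$, the character $p_i$ is $N\times N$-invariant, so $\{\log p_i,\cdot\}=-\omega_i^L+\omega_i^R$ there. Thus $\{\log(p_if_i),\cdot\}=-(\omega_i+\omega_{i^*})^L$ on $B$, which is symmetric in $i$ and $i^*$.
\end{proof}

\subsection{Proof of Theorem \ref{D} 2)}
Use the coordinates $(y,h,x)\in\n\times\ft\times\n\mapsto(e^y)^\top e^he^x$ near the identity, in which $B=\{y=0\}$. With $F_i(x)=f_i(e^x)$, we have
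\[
p_i=e^{\omega_i(h)},\qquad f_i=e^{\omega_i(h)}F_i(x),\qquad g_i=e^{\omega_i(h)}F_i(y).
\]
By \eqref{eq:weights}, the functions $f_i(a^{-1})$ and $f_{i^*}(a)$ transform by the same character of $B_-\times B_-$. They are therefore proportional, since $B_-w_0B_-$ is dense. At $a=\overline{w_0}$ both equal $\pm1$, because $\overline{w_0}^{\,4}=e$. So $F_i(-x)=\pm F_{i^*}(x)$, and consequently
\[
F_i/F_{i^*}=\epsilon_i\,(1+L_i+\text{terms of degree}\ge2),
\]
where $\epsilon_i=\pm1$ and $L_i$ is a homogeneous rational function of degree $1$, possibly zero. For $i\in I_2$, put $\lambda_i=2(\omega_i-\omega_{i^*})$. Then
\begin{equation}\label{eq:lows}
(\theta_i-\epsilon_i)^\low=\epsilon_i\bigl(\lambda_i(h)+L_i(x)\bigr),\qquad
(\vartheta_i-1)^\low=\lambda_i(h)+L_i(x)+L_i(y).
\end{equation}
The $\lambda_i$, $i\in I_2$, are linearly independent. So each of the two families in \eqref{eq:lows} is algebraically independent over $\CC(x,y)$.

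\emph{The case of $B$.} For $i\in I_2$, replace the frozen variable $f_i$ by
\[
f_i'=p_if_i-\epsilon_ip_{i^*}f_{i^*}=(\theta_i-\epsilon_i)\,p_{i^*}f_{i^*}.
\]
This does not change the field $\CC(\Froz)$, so it is a modification by Lemma \ref{lem:cas}. The $|I_2|$ Casimirs $\theta_i-\epsilon_i=f_i'/(p_{i^*}f_{i^*})$ are Laurent monomials in every $\overline\Phi$. By \eqref{eq:lows} and (c), the Casimir criterion applies.

\emph{The case of $G$.} For $i\in I_2$, replace the frozen variable $g_i$ by
\[
g_i'=f_ig_i-f_{i^*}g_{i^*}=(\vartheta_i-1)\,f_{i^*}g_{i^*}.
\]
This is a modification for the same reason. The $r$ Casimirs
\[
\kappa_i\quad(i\in I_0\sqcup I_1),\qquad \vartheta_i-1=g_i'/(f_{i^*}g_{i^*})\quad(i\in I_2)
\]
are Laurent monomials in every $\overline\Phi$. Let $T$ act on $x$ by the adjoint action and fix $y$. By \eqref{eq:weights}, the function $\kappa_i^\low=F_{i^*}^\low(x)/F_i^\low(y)$ has weight $\omega_i+\omega_{i^*}$. These weights are linearly independent for $i\in I_0\sqcup I_1$, so the corresponding $\kappa_i^\low$ are algebraically independent elements of $\CC(x,y)$. By \eqref{eq:lows}, all $r$ lowest degree terms are algebraically independent. By (c), the Casimir criterion applies.

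If $w_0=-1$, then $I_2$ is empty and no frozen variable has been changed. \qed

\section{The dual Poisson Lie group of $\GL(m,\CC)$}\label{s:dual}

\subsection{The Poisson structure and the generalized cluster structure}
In this section, $B$ and $B_-$ are the upper and lower triangular subgroups of $\GL(m,\CC)$, and $T=B\cap B_-$. The group $D=B\times B_-$ of pairs $(X,Y)=((x_{ij}),(y_{ij}))$ is a Poisson submanifold of the Drinfeld double of $\GL(m,\CC)$. Its Poisson structure $\Pi$ is given by
\begin{align*}
\{x_{ij},x_{pq}\}&=\tfrac12\bigl(\sgn(p-i)+\sgn(q-j)\bigr)x_{iq}x_{pj},\quad\text{and likewise for }y,\\
\{y_{ij},x_{pq}\}&=\tfrac12\bigl(1+\sgn(q-j)\bigr)y_{iq}x_{pj}-\tfrac12\bigl(1+\sgn(i-p)\bigr)x_{iq}y_{pj}.
\end{align*}
By triangularity, for $v=x_{pq}$ or $v=y_{pq}$ these formulas give
\[
\{\log x_{ii},v\}=-\{\log y_{ii},v\}=\tfrac12(\delta_{ip}-\delta_{iq})\,v .
\]
So each $x_{ii}y_{ii}$ is a Casimir. The coefficients $c_0,\dots,c_m$ of
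\[
\det(\lambda Y+X)=\sum_{i=0}^m(-1)^{i(m-1)}c_i\lambda^{m-i}
\]
are Casimirs as well \cite[\S3.2]{GSV22}. Note that $c_0=\prod_i y_{ii}$ and $c_m=\prod_i x_{ii}$.

The dual Poisson Lie group $\GL(m,\CC)^*$ is the level set $D^*=\{x_{ii}y_{ii}=1\text{ for all }i\}$, with the structure $-\Pi|_{D^*}$. Its linearization at the identity is the Kirillov--Kostant--Souriau structure of $\mathfrak{gl}(m,\CC)$, which has rank $m^2-m$. Thus $\rk(\Pi)\ge\rk(\Pi|_{D^*})\ge m^2-m$. Since $\dim D=m^2+m$ and $\dim D^*=m^2$,
\begin{equation}\label{eq:corank}
\text{the corank is at most $2m$ on $D$ and at most $m$ on $D^*$.}
\end{equation}

By \cite[Theorem 5.1]{GSV22}, the variety $D$ carries a regular generalized cluster structure compatible with $\Pi$, with
\[
\Froz=\{x_{ii},y_{ii}:1\le i\le m\}\sqcup\{c_1,\dots,c_{m-1}\}.
\]
Its initial non-frozen variables are minors of a staircase matrix. Each row of that matrix is made of zeros and entries of the $j$-th rows of $X$ and $Y$, for a single $j$. All we need from this description is that the initial extended cluster consists of weight vectors for the action $(X,Y)\mapsto(tX,tY)$ of $T$.

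\subsection{Property $\calI$ on $D$}\label{ss:D}
Define $\overline c_i$ by $\det\bigl(\lambda\one+(XY^{-1}-\one)\bigr)=\sum_{i=0}^m\overline c_i\lambda^i$. Then $\overline c_m=1$ and
\begin{equation}\label{eq:cbar}
\det(\lambda Y+X)=\det Y\cdot\sum_{i=0}^m\overline c_i(\lambda+1)^i,
\end{equation}
so the $\overline c_i$ are regular Casimirs lying in $\CC(\Froz)$. Let $\overline{\Froz}$ consist of $x_{22},\dots,x_{mm}$ and the $2m$ Casimirs
\begin{equation}\label{eq:2m}
\overline c_0,\dots,\overline c_{m-1},\qquad \det Y-1,\qquad x_{ii}y_{ii}-1\quad(2\le i\le m).
\end{equation}
From these functions one recovers all $y_{ii}$, then all $c_i$ by \eqref{eq:cbar}, and finally $x_{11}$ from $c_m$. So $\overline{\Froz}$ generates $\CC(\Froz)$ and is a modification.

Write $X=\one+\xi$, $Y=\one+\eta$ and $u=\xi-\eta$. The entries of $u$ and the $\eta_{ii}$ are coordinates on $D$, and $XY^{-1}-\one=u+(\text{terms of degree}\ge2)$. Hence the lowest degree terms of the functions \eqref{eq:2m} are
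\[
\text{the $m$ non-leading coefficients of }\det(\lambda\one+u),\qquad \tr\eta,\qquad u_{ii}+2\eta_{ii}\quad(2\le i\le m).
\]
The first $m$ are algebraically independent functions of $u$. For fixed $u$, the last $m$ determine all $\eta_{ii}$. So these $2m$ polynomials are algebraically independent. By \eqref{eq:corank} and the Casimir criterion, every $\overline\Phi$ has Property $\calI$ at the identity.

\subsection{Restriction to $\GL(m,\CC)^*$}
For an extended cluster $\Phi$, let $\overline\Phi|_{D^*}$ be the restriction to $D^*$ of the $m^2$ functions
\[
(\Phi\setminus\Froz)\sqcup\{x_{22},\dots,x_{mm}\}\sqcup\{\overline c_0,\dots,\overline c_{m-1}\}.
\]

\begin{lem}
The family $\overline\Phi|_{D^*}$ is a log-canonical system on $D^*$.
\end{lem}

\begin{proof}
Since $D^*$ is a Poisson submanifold, only algebraic independence needs proof. Let $\Phi^*$ be the restriction to $D^*$ of the $m^2$ functions $\Phi\setminus\{y_{11},\dots,y_{mm}\}$. We first show that $\Phi^*$ is algebraically independent.

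Let $\Phi$ be the initial extended cluster. The action map $T\times D^*\to D$ is surjective, so $\Phi$ pulls back to $m^2+m$ algebraically independent functions. Because $\Phi$ consists of weight vectors and $y_{ii}=x_{ii}^{-1}$ on $D^*$, these pull-backs lie in the field generated by $\Phi^*$ and the $m$ coordinates of $T$. Hence $\Phi^*$ is algebraically independent.

Independence persists under mutation. Indeed, on $D^*$ the product $\vphi_j\vphi_j'$ is a sum of Laurent monomials in $\Phi^*\setminus\{\vphi_j\}$ with positive coefficients. It is therefore non-zero, and the mutation does not change the field $\CC(\Phi^*)$.

Finally, on $D^*$ we have $(x_{11}\cdots x_{mm})^2=\det(XY^{-1})=\sum_i\overline c_i$. So $x_{11}$ is algebraic over $\CC(\overline\Phi|_{D^*})$. Then so are $\det Y=(x_{11}\cdots x_{mm})^{-1}$ and, by \eqref{eq:cbar}, all the $c_i$. Thus the $m^2$ functions $\overline\Phi|_{D^*}$ generate a field of transcendence degree $m^2$.
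\end{proof}

The entries of $u$ are local coordinates on $D^*$ at the identity. As in \S\ref{ss:D}, the lowest degree terms of the Casimirs $\overline c_0,\dots,\overline c_{m-1}$ are the non-leading coefficients of $\det(\lambda\one+u)$, which are algebraically independent. By \eqref{eq:corank} and the Casimir criterion, $\overline\Phi|_{D^*}$ has Property $\calI$ at the identity. This completes the proof of Theorem \ref{D}.

\section{Existence of modifications in general}

\begin{proof}[Proof of Theorem \ref{E}]
Fix a zero $p_0$ of $\pi$ and an extended cluster $\Phi$, and put $s=n-\rk(\pi)$. For a modification $F=\{f_1,\dots,f_l\}$, let $\Lambda_F$ be the lattice of all $a\in\ZZ^l$ such that $f^a=\prod_i f_i^{a_i}$ is a Casimir. Call $F$ \emph{admissible} if $\Lambda_F$ has rank at least $s$. Equivalently, the vector fields $\{\log f_i,\cdot\}$ generate an abelian group of rank at most $l-s$. By hypothesis, $\Froz$ is admissible. Since $\deg\mu_{\overline\Phi}\ge0$ by Theorem \ref{A}, we can choose an admissible $F$ that minimizes this degree. Suppose that Property $\calI$ fails for $F$.

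Take $s$ linearly independent vectors in $\Lambda_F$. By the Casimir criterion, the lowest degree terms of the corresponding monomials satisfy a non-trivial polynomial relation. Clear denominators and take a homogeneous component. This gives a non-zero polynomial $Q(v_1,\dots,v_l)$ with $Q(f^\low)=0$ and with the following property:
\[
\text{any two monomials $v^a,v^b$ of $Q$ satisfy $a-b\in\Lambda_F$ and $\deg f^a=\deg f^b$.}\tag{$*$}
\]
Choose such a $Q$ of least total degree, and choose $j$ with $Q_j=\partial Q/\partial v_j\ne0$. Then $Q_j$ also satisfies $(*)$, so $Q_j(f^\low)\ne0$ by minimality. If $\nu$ is the common value of $\deg f^a$ over the monomials of $Q$, it follows that
\[
\deg\bigl(f_jQ_j(f)\bigr)=\nu<\deg Q(f).
\]
Replace $f_j$ by $Q(f)$. This multiplies $\mu_{\overline\Phi}$ by $f_jQ_j(f)/Q(f)$, a non-zero function of negative degree. In particular, the new set is algebraically independent. By $(*)$, the regular function $Q(f)$ is a Casimir times a monomial in $F$. So the new set is a modification, and it is admissible because $\{\log Q(f),\cdot\}$ is an integral combination of the $\{\log f_i,\cdot\}$. This contradicts the choice of $F$.
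\end{proof}

Theorem \ref{E} applies to $G$, $B$ and $D$. The required Casimir monomials are the $\kappa_i$ for $G$, the $\theta_i$ with $i\in I_2$ for $B$, and $c_0,\dots,c_{m-1},x_{11}y_{11},\dots,x_{mm}y_{mm}$ for $D$. So these three cluster structures have Property $\calI$ at every zero of their Poisson structures. The computations of lowest degree terms in \S\ref{s:GB} and \S\ref{ss:D} are needed only to identify explicit modifications at the identity.

\end{document}
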